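\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\pl}{\textup{\textsc{pl}}}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Smooth spines and concordance of singularity knots]
{Smooth spines and concordance of singularity knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MSC Primary 57K40, Secondary 57K10, 57K18, 57N70, 57Q35.}

\begin{abstract}
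Suppose that a compact oriented smooth $4$-manifold $W$ has a \pl\ spine of
genus $g$ with normal Euler number $e$ and singularity knot $K$. Belegradek and
Liu showed that a smooth spine in $W$ forces the Arf invariant of $K$ to vanish
and restricts its $V$-function. We prove that for $e=0$ it forces $K$ to be
slice in an integral homology ball. For $g\ge 1$ and any $e$ it forces $K$ to be
algebraically slice with vanishing Upsilon invariant, and a locally flat spine
is enough for the first conclusion. More generally, if $g\ge1$, then the
algebraic concordance class and the Upsilon invariant of $K$ depend only on $W$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{spine} of a manifold we mean a closed topological submanifold onto
which the manifold strongly deformation retracts. We call the spine
\emph{smooth}, \pl, or \emph{locally flat} according to how it is embedded.

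A compact $4$-manifold with the homotopy type of a closed surface may have no
\pl\ spine~\cite{Mat, LL, HP}. Algebraic invariants of \pl\ surfaces that carry
the homology of a $4$-manifold were studied in~\cite{Kaw}. Here we ask when a
\pl\ spine can be traded for a smooth or locally flat one.

Throughout the paper $W$ is a compact oriented smooth $4$-manifold with a \pl\
spine that is a closed connected oriented surface of genus $g$ and
self-intersection (or normal Euler) number $e$. Near each of its finitely many
non-locally-flat points the spine is a cone on a knot, and the connected sum $K$
of these knots is the \emph{singularity knot}. Every triple $(g,e,K)$ occurs.
Since the cone points can be merged, $W$ has a smooth spine whenever $K$ is
slice.

Belegradek and Liu~\cite{BL} proved two partial converses. If $W$ has a smooth
spine, then $K$ has zero Arf invariant. If in addition $e\ge 0$, then the
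Heegaard Floer $V$-function satisfies $V_0(K)=0$ for even $g$ and $V_1(K)=0$ for
odd $g$. They used this to exclude nontrivial L-space knots, their connected
sums, and alternating knots of signature $<-4$.

More is known for $g=0$. The trace of $e$-surgery on $K$ has a smooth spine
exactly when $K$ is \emph{$e$-shake slice}; see~\cite{FMNOPR} for a survey of
the obstructions of Robertello, Tristram and Saeki. It is well known that a
$0$-shake slice knot is slice in a homology ball. Our first result extends this
to every genus.

\begin{thm}\label{thm: slice}
If $e=0$ and $W$ has a smooth spine, then $K$ bounds a smooth disk in a smooth
integral homology $4$-ball. If $e=0$ and $W$ has a locally flat spine, then $K$
bounds a locally flat disk in a topological integral homology $4$-ball.
\end{thm}

No knot is known that is slice in a homology ball and not slice. Up to this
distinction Theorem~\ref{thm: slice} settles the case $e=0$, and no invariant of
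homology cobordism can give more, see Remark~\ref{rmk: converse}.

If $e\neq0$, the meridian of the spine has finite order in the homology of its
complement. The infinite cyclic cover of knot theory is then unavailable. In
positive genus a Heisenberg cover can be used in its place, which gives

\begin{thm}\label{thm: alg}
Suppose $g\ge1$ or $e=0$. If $W$ has a locally flat spine, then $K$ is
algebraically slice.
\end{thm}

This is the optimal form of the Arf invariant obstruction, because every
metabolic Seifert matrix belongs to a slice knot. The range of $(g,e)$ is also
optimal. For each $e\ne0$ the $(e,1)$-cable of the torus knot $T(2,9)$ is not
algebraically slice, while its $e$-trace has a locally flat
spine~\cite[Corollary 2.1]{FMNOPR}.

Write $kK$ for the connected sum of $k$ copies of $K$, and $-K$ for the reversed
mirror image. Let $\Upsilon$ and $\tau$ be the usual concordance homomorphisms
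of knot Floer homology~\cite{OSS}. The next result holds regardless of the sign
of $e$.

\begin{thm}\label{thm: stable}
If $g\ge1$ and $W$ has a smooth spine, then there is a constant $c$ such that
for every $k\ge1$
\begin{enumerate}
\item $kK$ bounds a null-homologous smooth disk in a compact oriented smooth
$4$-manifold $X$ with $\partial X=S^3$, $H_1(X)=0$ and $b_2(X)\le c$;
\item $V_0(kK)\le c$ and $V_0(-kK)\le c$.
\end{enumerate}
In particular, $\Upsilon_K\equiv0$ and $\tau(K)=0$.
\end{thm}

The proofs compare two arbitrary \pl\ spines, and so they also yield

\begin{thm}\label{thm: invariance}
If $g\ge1$, then the singularity knots of any two \pl\ spines of $W$ are
algebraically concordant and have the same $\Upsilon$ and $\tau$.
\end{thm}

By contrast, $\tau$ is not an invariant of knot traces~\cite{HMP}. For several
familiar classes of knots we get a complete answer.

\begin{cor}\label{cor: iff}
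Suppose $g\ge 1$ or $e=0$. In each of the following cases $W$ has a smooth spine
if and only if $K$ is slice:
\begin{enumerate}
\item $K$ or $-K$ is a connected sum of quasipositive knots and L-space knots;
\item $K$ is a connected sum of positive and negative torus knots;
\item $e=0$ and $K$ is a $2$-bridge knot.
\end{enumerate}
\end{cor}

In the same range of $(g,e)$ Theorem~\ref{thm: alg} excludes every knot of
nonzero signature, alternating or not. It applies to the hyperbolic manifolds
from~\cite{GLT, Kui} discussed in~\cite{BL}, whose singularity knots are
multiples of a nontrivial torus knot. These manifolds therefore have no locally
flat spines.

One would like Theorem~\ref{thm: slice} to hold for every $e$ when $g\ge1$. We
can neither prove nor disprove this. Our construction of the homology ball needs
a meridian of infinite order in homology, and for $e\neq0$ no finite cover of
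$W$ provides one. Theorems~\ref{thm: alg} and~\ref{thm: stable} are an algebraic
and an asymptotic version of the missing statement.

The paper is organized as follows. Section~\ref{sec: heegaard} uses a Heegaard
splitting to remove the genus and proves Theorem~\ref{thm: slice}.
Section~\ref{sec: witt} establishes an injectivity result for Witt groups, from
which Theorem~\ref{thm: alg} is derived in Section~\ref{sec: alg}. In
Section~\ref{sec: covers} we pass to finite covers of $W$, and in
Section~\ref{sec: d} we apply twisted $d$-invariants to prove the remaining
results.

\section{Spines and Heegaard splittings}\label{sec: heegaard}

Homology has integer coefficients unless stated otherwise, $U$ is the unknot,
and $E(K)$ is the exterior of $K$.

Let $M_{g,e}$ be the boundary of the oriented disk bundle with Euler number $e$
over the closed oriented surface of genus $g$. To \emph{insert} $K$ is to replace
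a fibered solid torus $D^2\times S^1$ by $E(K)$, so that the meridian of $K$
becomes the fiber and the longitude becomes $\partial D^2\times\{1\}$. This does
not change homology. We denote the result by $M_{g,e}(K)$ and keep the name
\emph{fiber} for the fibers that were not removed. The following facts are
standard.
\begin{itemize}
\item Inserting several knots along disjoint fibered solid tori amounts to
inserting their connected sum.
\item A regular neighborhood of a \pl\ surface with data $(g,e,K)$ has boundary
$M_{g,e}(K)$, cf.~\cite[Theorem 3.1]{BHL}.
\item $M_{0,e}(K)$ is the surgered manifold $S^3_e(K)$, and each fiber is a core
of the surgery solid torus.
\end{itemize}

Let $S_0$, $S_1$ be two spines in the interior of $W$, oriented so that they are
homologous. We assume that either both are \pl, with singularity knots $K_0$,
$K_1$, or else $S_1$ is \pl\ and $S_0$ is locally flat, in which case $K_0:=U$.
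In the first case all manifolds constructed below are smooth. In the second case
they are topological, and we use that $S_0$ has a normal
bundle~\cite[Section 9.3]{FQ}.

The homotopy equivalence $S_0\to W\to S_1$ is homotopic to an
orientation-preserving homeomorphism. We use it to identify both spines with one
surface $S$, so that $H_1(W)=H_1(S)$. Both have self-intersection $e$. Let $R_i$
be a regular (or tubular) neighborhood of $S_i$, and set
$M_i:=\partial R_i=M_{g,e}(K_i)$. By excision and duality $W\setminus\Int R_i$
is a homology cobordism from $M_i$ to $\partial W$. As in~\cite{BL} we form the
homology cobordism
\[
C:=(W\setminus\Int R_0)\cup_{\partial W}-(W\setminus\Int R_1)
\]
from $M_0$ to $M_1$. The folding map $C\to W$ induces a homomorphism
$H_1(C)\to H_1(S)$ that restricts to the bundle projection on each $H_1(M_i)$.
Hence the fibers $f_i\subset M_i$ satisfy
\begin{equation}\label{form: kernel}
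\langle f_0\rangle=\ker\big(H_1(C)\to H_1(S)\big)=\langle f_1\rangle .
\end{equation}

\begin{prop}\label{prop: genus}
The manifolds $S^3_e(K_0)$ and $S^3_e(K_1)$ are homology cobordant.
\end{prop}

\begin{proof}
Embed $S$ in $S^3$ as a Heegaard surface and remove an open ball from each
handlebody. This gives $I\times S^2=P_0\cup_S P_1$, where $P_i$ contains
$\{i\}\times S^2$. The circle bundle $I\times M_{0,e}\to I\times S^2$ restricts
to $M_{g,e}$ over $S$, because $S$ is homologous to $S^2$.

Choose an arc in $P_i$ that joins its two boundary components. In the part of
the bundle over $P_i$, replace the piece $I\times D^2\times S^1$ over a
neighborhood of the arc by $I\times E(K_i)$. The result $T_i$ is a cobordism
between $S^3_e(K_i)$ and $M_i$, with $\chi(T_i)=0$ and
$H_1(T_i)/\langle f_i\rangle=H_1(P_i)$. Put
\[
N:=T_0\cup_{M_0}C\cup_{M_1}T_1,
\]
and denote its boundary components by $\partial_iN=S^3_e(K_i)$. Then
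$\chi(N)=0$.

By the Mayer--Vietoris sequence $H_1(N)$ is the pushout of
$H_1(T_0)\leftarrow H_1(C)\to H_1(T_1)$. By~\eqref{form: kernel} its quotient by
either fiber is the pushout of $H_1(P_0)\leftarrow H_1(S)\to H_1(P_1)$, which is
$H_1(I\times S^2)=0$. Thus $H_j(N,\partial_iN)=0$ for $j\le1$ and both $i$.

Now the duality $H_j(N,\partial_iN)\cong H^{4-j}(N,\partial_{1-i}N)$ shows that
these groups vanish for $j\ge3$ and are free for $j=2$. The rank for $j=2$ is
$\chi(N)=0$, so $N$ is a homology cobordism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: slice}]
Take $K_0=U$ and $K_1=K$. Then $N$ is a homology cobordism from $S^1\times S^2$
to $S^3_0(K)$, and the rest is standard, cf.~\cite{CFHH}. Gluing $S^1\times B^3$
to $N$ gives a homology circle with boundary $S^3_0(K)$, whose first homology is
generated by the core of the surgery solid torus. Attach a $2$-handle along this
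core so as to undo the surgery. The result is a homology ball with boundary
$S^3$, and the cocore of the handle is a disk bounded by $K$.
\end{proof}

\begin{rmk}\label{rmk: converse}
Conversely, suppose $K$ is slice in a homology ball. Then $M_{g,e}(K)$ is
homology cobordant to $M_{g,e}$: in $I\times M_{g,e}$ replace
$I\times D^2\times S^1$ by the exterior of a homology concordance from $U$ to
$K$.
\end{rmk}

\begin{rmk}\label{rmk: V0}
If $e\ge0$ and $W$ has a smooth spine, then $V_0(K)=0$ for either parity of $g$.
Indeed, for $e>0$ and $0\le i<e$ one has~\cite[Proposition 1.6]{NW}
\begin{equation}\label{form: NiWu}
d(S^3_e(K),i)=d(S^3_e(U),i)-2\max\{V_i(K),V_{e-i}(K)\}.
\end{equation}
All $V_i(K)$ are nonnegative, and by Proposition~\ref{prop: genus} the
$d$-invariants of the two manifolds have the same sum. For $e=0$,
Theorem~\ref{thm: slice} and Remark~\ref{rmk: converse} show that $S^3_1(K)$ is
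homology cobordant to $S^3$, and the same argument applies.
\end{rmk}

\section{Witt groups and the Heisenberg group}\label{sec: witt}

For a skew field with involution of characteristic zero, $\Witt(\cdot)$ denotes
the Witt group of nonsingular hermitian forms. Such a form represents zero if
and only if it has a \emph{Lagrangian}, i.e., a subspace equal to its orthogonal
complement. To a possibly singular form on a finite-dimensional space $Q$ we
assign the class $[Q]$ of its quotient by the radical. If the form vanishes on a
subspace $A\subset Q$, then $[A^\perp/A]=[Q]$.

Fix $e\ne0$ and consider the torsion-free nilpotent group
\[
G:=\langle x,y,t\mid t\text{ is central},\ xyx^{-1}=t^ey\rangle .
\]
The ring $\Q G$ is an Ore domain. Let $\cD$ be its skew field of fractions, with
the involution that inverts the elements of $G$. It contains the fields
$\cK:=\Q(t)$ and $\cL:=\Q(t,y)$. Conjugation by $x$ induces an automorphism
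$\theta$ of $\cL$ that fixes $\cK$, sends $y$ to $t^ey$, and commutes with the
involution.

\begin{prop}\label{prop: injective}
The homomorphism $\Witt(\cK)\to\Witt(\cD)$ is injective.
\end{prop}

One cannot prove this by specializing $x$ and $y$, since $G$ does not retract
onto $\langle t\rangle$. The proposition follows at once from the next two
lemmas. The first is a version of codimension one splitting for twisted Laurent
extensions, cf.~\cite{Ran}.

\begin{lem}
If $\alpha\in\Witt(\cK)$ vanishes in $\Witt(\cD)$, then its image in
$\Witt(\cL)$ equals $\omega-\theta\omega$ for some $\omega\in\Witt(\cL)$.
\end{lem}

\begin{proof}
Represent $\alpha$ by a nonsingular hermitian $r\times r$ matrix $B$ over $\cK$.
The form $b(u,v):=uB\bar v^{T}$ on the left vector space $\cD^r$ has a
Lagrangian $\Lambda$. Let $\cR:=\bigoplus_{j\in\Z}\cL x^j\subset\cD$. After
clearing denominators we find a basis $\ell_1,\dots,\ell_m$ of $\Lambda$ that
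lies in $\cR^r$ and involves only the powers $x^0,\dots,x^d$, for some $d$.

For $u,v\in\cR^r$ let $\langle u,v\rangle\in\cL$ be the coefficient of $x^0$ in
$b(u,v)$. This is a hermitian form over $\cL$. It makes $\cR^r$ the orthogonal
sum of the subspaces $E_j:=\cL^rx^j$, on each of which it has matrix $B$. Also
$\langle xu,xv\rangle=\theta\langle u,v\rangle$. Set
\[
E_{\ge j}:=\bigoplus_{i\ge j}E_i,\qquad
\Lambda_j:=\Lambda\cap E_{\ge j},\qquad
Q_j:=\{u\in E_{\ge j}:\langle u,\Lambda_j\rangle=0\}/\Lambda_j .
\]

We claim that $Q_0$ is finite-dimensional over $\cL$. Let $u\in E_{\ge0}$ be
orthogonal to $\Lambda_0$. The coefficient of $x^j$ in $b(u,\ell_i)$ is
$\langle u,x^j\ell_i\rangle$. It vanishes for $j\ge0$ because
$x^j\ell_i\in\Lambda_0$. It vanishes for $j<-d$ because then $x^j\ell_i$
involves only negative powers of $x$. If the remaining $md$ coefficients also
vanish, then $b(u,\Lambda)=0$, and so $u\in\Lambda_0$. Hence $\dim Q_0\le md$.

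Left multiplication by $x$ is a $\theta$-semilinear bijection $Q_0\to Q_1$, and
therefore $[Q_1]=\theta[Q_0]$. The space
\[
E_0\oplus Q_1=\{u\in E_{\ge0}:\langle u,\Lambda_1\rangle=0\}/\Lambda_1
\]
contains $A:=\Lambda_0/\Lambda_1$. The form vanishes on $A$, and
$A^\perp/A=Q_0$. Thus $[E_0]+\theta[Q_0]=[Q_0]$, and we take $\omega:=[Q_0]$.
\end{proof}

\begin{lem}
If the image of $\alpha\in\Witt(\cK)$ in $\Witt(\cL)$ equals
$\omega-\theta\omega$, then $\alpha=0$.
\end{lem}

\begin{proof}
Let $\cK_0\subset\cK$ and $\cL_0\subset\cL$ be the fixed fields of the
involution. Put $\delta:=t-t^{-1}$ and $s:=\delta\,\frac{y-1}{y+1}$. Then
$\bar\delta=-\delta$ and $\bar s=s$, so that
\[
\cK=\cK_0(\delta),\qquad \cL=\cL_0(\delta),\qquad \cL_0=\cK_0(s).
\]
A hermitian form $b$ gives the quadratic form $u\mapsto b(u,u)$ over the fixed
field. On diagonal forms this is
\[
\langle a_1,\dots,a_r\rangle\longmapsto
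\langle1,-\delta^2\rangle\otimes\langle a_1,\dots,a_r\rangle .
\]
It preserves anisotropy and hence is injective on Witt groups. Let
$a\in\Witt(\cK_0)$ and $q\in\Witt(\cL_0)$ be the images of $\alpha$ and
$\omega$. Then $a$ maps to $q-\theta q$, and it suffices to show that $a=0$.

At a place of $\cL_0$ that is trivial on $\cK_0$, with uniformizer $\pi$, the
second residue homomorphism sends $\langle u\rangle$ to $0$ and
$\langle u\pi\rangle$ to $\langle u\bmod\pi\rangle$, for all units $u$. Its
kernel does not depend on $\pi$. By Milnor's exact
sequence~\cite[Theorem 5.3]{Mil}, $\Witt(\cK_0)$ injects into
$\Witt(\cK_0(s))$, and its image consists of the classes all of whose second
residues vanish.

Let $\Pi$ be the finite set of places at which $q$ has nonzero residue. It is
$\theta$-invariant, because all residues of $q-\theta q$ vanish. The places of
$\cL=\cK(y)$ above $\Pi$ correspond to a finite set of values of $y$ in the
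projective line over an algebraic closure of $\cK$, and this set is invariant
under multiplication by $t^e$. Since $t^e$ is not a root of unity, the only
possible values are $0$ and $\infty$.

At these values $s=\mp\delta$. So at any place in $\Pi$ the element $\delta^2$
is a square in the residue field, and $\langle1,-\delta^2\rangle$ is hyperbolic
there. As $q$ is a multiple of this form, its residue is zero. Hence $\Pi$ is
empty and $q$ comes from $\Witt(\cK_0)$. It follows that $\theta q=q$, and so
$a=0$.
\end{proof}

\section{Algebraic concordance of singularity knots}\label{sec: alg}

We use intersection forms over skew fields in the manner of Cochran, Orr and
Teichner~\cite{COT}. Let $X$ be a compact oriented topological $4$-manifold with
a homomorphism $\pi_1(X)\to G$. The intersection form on $H_2(X;\cD)$ and the
signature $\sigma(X)$ define
\begin{equation}\label{form: beta}
\beta(X):=[H_2(X;\cD)]-\sigma(X)\langle1\rangle\in\Witt(\cD).
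\end{equation}
Like the signature, and by the same duality arguments, $\beta$ is additive under
gluing along boundary components and is a bordism invariant of closed manifolds
over $G$. It vanishes in two cases.
\begin{itemize}
\item If $X$ is closed. Indeed, $BG$ is a $3$-manifold and the oriented bordism
groups of a point vanish in dimensions $1,2,3$. So $X$ is bordant over $G$ to a
manifold with the trivial homomorphism.
\item If $X$ is a homology cobordism starting at $M$. Indeed,
$H_*(X,M;\cD)=0$ by~\cite[Proposition 2.10]{COT}, which applies to all
poly-(torsion-free abelian) groups. So both intersection forms are zero.
\end{itemize}

For a knot $K$ choose a compact connected oriented $4$-manifold $X_K$ with
boundary $S^3_0(K)$ and a homomorphism $\pi_1(X_K)\to\langle t\rangle$ that
sends the meridian to $t$. Formula~\eqref{form: beta} with $\cK$ in place of
$\cD$ defines a class $\alpha(K)\in\Witt(\cK)$. By Litherland~\cite{Lit84} this
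class is independent of $X_K$, and two knots are algebraically concordant if and
only if their classes agree. Up to sign conventions $\alpha(K)$ is represented
by $(1-t)A+(1-t^{-1})A^T$, where $A$ is a Seifert matrix.

\begin{prop}\label{prop: alg}
Let $S_0$, $S_1$ be as in Section~\ref{sec: heegaard}. If $g\ge1$ or $e=0$, then
$K_0$ and $K_1$ are algebraically concordant.
\end{prop}

\begin{proof}
Suppose first that $e=0$, and let $N$ be the homology cobordism of
Proposition~\ref{prop: genus}. We may take $X_{K_1}=X_{K_0}\cup N$, possibly
after inverting $t$. Inverting $t$ acts trivially on $\Witt(\cK)$, as one sees
on diagonal forms. As above $N$ contributes nothing, so
$\alpha(K_0)=\alpha(K_1)$.

Now let $g\ge1$ and $e\ne0$. The group $\pi_1(M_{g,e})$ is generated by the
central fiber $f$ and by $a_1,b_1,\dots,a_g,b_g$, subject to
$\prod[a_j,b_j]=f^{\pm e}$. Define $\phi_0\colon\pi_1(M_{g,e})\to G$ by sending
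$f$ to $t$, the pair $a_1,b_1$ to $x,y$ in the appropriate order, and the other
generators to $1$.

A knot group is normally generated by a meridian. Hence homomorphisms
$\pi_1(M_i)\to G$ that send the fiber into $\langle t\rangle$ are abelian on
$\pi_1(E(K_i))$, and they correspond to homomorphisms $\pi_1(M_{g,e})\to G$ with
the same property. In particular, we may regard $\phi_0$ as defined on
$\pi_1(M_0)$. By Stallings' theorem~\cite{Sta} the homology equivalence
$M_0\to C$ induces isomorphisms on all quotients by the lower central series. So
$\phi_0$ extends to $\phi\colon\pi_1(C)\to G$.

The composite of $\phi$ with $G\to G/\langle t\rangle=\Z^2$ kills $f_0$, so
by~\eqref{form: kernel} it factors through $H_1(S)$. Thus
$\phi(f_1)\in\langle t\rangle$, and the restriction of $\phi$ to $M_1$
corresponds to a homomorphism $\phi_1\colon\pi_1(M_{g,e})\to G$ that agrees with
$\phi_0$ modulo $\langle t\rangle$. Here the circle bundles underlying $M_0$ and
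$M_1$ are identified by a bundle isomorphism over $S$.

It follows that $\phi_1=\phi_0\cdot t^{\xi}$ for some $\xi\in H^1(M_{g,e})$.
Since $e\neq0$, the fiber is torsion in homology, and so $\xi$ comes from
$H^1(S)=[S,S^1]$. After changing the bundle isomorphism by the corresponding
rotation of the fibers we may assume that $\phi_1=\phi_0$.

Let $Y_i$ be obtained by gluing $X_{K_i}$ to $I\times M_{g,e}$, identifying the
surgery solid torus in $\partial X_{K_i}$ with a fibered solid torus in
$\{1\}\times M_{g,e}$ so that meridians of $K_i$ become fibers. Then $Y_i$ is a
cobordism over $G$ from $M_{g,e}$ to $M_i$. The solid torus is acyclic over
$\cD$, and its first rational homology injects into that of $X_{K_i}$. Thus with
either coefficients
\[
H_2(Y_i)=H_2(M_{g,e})\oplus H_2(X_{K_i}),
\]
and the first summand lies in the radical. Hence $\beta(Y_i)$ is the image of
$\alpha(K_i)$ in $\Witt(\cD)$.

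Because $\phi_0=\phi_1$, the cobordisms $Y_0$, $C$, $-Y_1$ glue up to a closed
manifold over $G$. Therefore $\beta(Y_0)=\beta(Y_1)$, and
Proposition~\ref{prop: injective} gives $\alpha(K_0)=\alpha(K_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: alg}]
Apply Proposition~\ref{prop: alg} with $K_0=U$ and $K_1=K$.
\end{proof}

\section{Finite covers and surfaces of bounded genus}\label{sec: covers}

In this section $g\ge1$ and both spines $S_0$, $S_1$ are \pl. A $k$-fold cover
of $W$ multiplies the singularity knots and the Euler number by $k$. We show
that the genus of a surface joining the fibers need not grow with $k$.

\begin{lem}\label{lem: surface}
There is an integer $h$ such that for every $k\ge1$ some smooth homology
cobordism $N_k$ from $S^3_{ke}(kK_0)$ to $S^3_{ke}(kK_1)$ contains a smooth
connected oriented surface $F$ of genus $h$ with the following properties. Its
boundary is $f_1-f_0$, where $f_i$ is a fiber of $S^3_{ke}(kK_i)$, and the
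framing of $\partial F$ by nearby fibers extends to a normal framing of $F$.
\end{lem}

\begin{proof}
Choose a smooth collapsing map $S\to T^2$ that is onto on $H_1$ and has a
regular value $z$ with a single preimage. Arrange that it is constant, and
different from $z$, near the disks over which $K_0$ and $K_1$ are inserted. It
then defines a map $\partial C\to T^2$. This map extends over $C$, because on
first homology it factors through $H_1(C)\to H_1(S)\to H_1(T^2)$.

Take the extension smooth and transverse to $z$. The preimage of $z$ is a framed
surface with boundary $f_1-f_0$, framed there by nearby fibers. Join its
components by the least possible number of tubes, respecting orientations. This
does not change the relative normal Euler number, so the resulting connected
surface $F'\subset C$ is again framed. The map $H_1(F')\to H_1(T^2)$ is zero.
Let $h$ be the genus of $F'$.

Let $W_k\to W$ be the cover given by a surjection
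$H_1(W)\to H_1(T^2)\to\Z/k$. The preimage of $S_i$ is a \pl\ spine of $W_k$ with
Euler number $ke$ and singularity knot $kK_i$. The cobordism that
Section~\ref{sec: heegaard} associates to these two spines is the corresponding
cover of $C$, and $F'$ lifts to it.

Let $N_k$ be the manifold built for $W_k$ in the proof of
Proposition~\ref{prop: genus}. Extend a lift of $F'$ across each $T_i$ by the
annulus of fibers over an arc in $P_i$, chosen away from the arc along which the
knot was inserted. A normal framing of the arc extends the framing over the
annulus. The result is $F$.
\end{proof}

Let $\Sigma_h$ be the closed oriented surface of genus $h$, and set
$J:=K_1\#-K_0$.

\begin{prop}\label{prop: Z}
For every $k\ge1$ there is a compact connected oriented smooth $4$-manifold $Z$
with boundary $S^3_0(kJ)\sqcup(\Sigma_h\times S^1)$ such that the intersection
form of $Z$ is zero, $\chi(Z)=2h$, and $H_1(Z)$ is infinite cyclic and generated
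by a meridian of $kJ$.
\end{prop}

\begin{proof}
Put $n:=ke$, and let $Z_0$ be the exterior of $F$ in $N_k$. Its intersection form
is zero because it lies in a homology cobordism, and $\chi(Z_0)=-\chi(F)=2h$.
The framing of $F$ gives
\[
\partial Z_0=-E(kK_0)\,\cup\,(F\times S^1)\,\cup\,E(kK_1).
\]
Let $\mu_i$, $\lambda_i$ be the meridian and longitude of $kK_i$. The components
of $\partial F\times\{1\}$ are $\mu_0$ and $\mu_1$. The $S^1$ factor, suitably
oriented, is $\lambda_i+n\mu_i$ on both $\partial E(kK_i)$.

The group $H_1(N_k)$ is generated by $\mu_1$. The kernel of
$H_1(Z_0)\to H_1(N_k)$ is generated by the $S^1$ factor, which is homologous to
$n\mu_1$. So $\mu_1$ generates $H_1(Z_0)$. If $n=0$, this group is infinite
because it maps onto $H_1(N_k)=\Z$. If $n\ne0$, it is infinite because
$H_2(N_k)=0$, so that $H_2(N_k,Z_0)=\Z$ injects into it.

Let $\gamma\subset F$ be a simple closed curve that bounds a subsurface of genus
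$h$. Attach $D^2\times I\times S^1$ to $Z_0$ along a neighborhood
$\gamma\times I\times S^1$ of the torus $\gamma\times S^1$, and call the result
$Z$. On the boundary this replaces $F$ by the disjoint union of $\Sigma_h$ and
an annulus. One component of $\partial Z$ is therefore $\Sigma_h\times S^1$. The
other is obtained by gluing $-E(kK_0)$ to $E(kK_1)$ so that meridians match and
longitudes match. This manifold is $S^3_0(kJ)$.

The attachment does not change the Euler characteristic. It does not change
$H_1$ either, since $\gamma\times\{1\}$ is null-homologous in $Z_0$. Finally,
$H_2(Z,Z_0)=\Z$ is generated by the image of $\Sigma_h\times\{1\}$. So $H_2(Z)$
is generated by $H_2(Z_0)$ and a class from $\partial Z$, and the intersection
form of $Z$ is zero.
\end{proof}

\section{Twisted $d$-invariants and smooth spines}\label{sec: d}

Behrens and Golla~\cite{BG} extended the $d$-invariant of~\cite{OS03} to a
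rational number $\underline d(Y,\mathfrak t)$, defined for every closed
connected oriented $3$-manifold $Y$ with a torsion Spin$^c$ structure
$\mathfrak t$. We need the following case of~\cite[Theorem 4.1]{BG}. Let
$(X,\mathfrak s)$ be a smooth negative semidefinite Spin$^c$ cobordism from a
homology sphere $Y$ to $(Y',\mathfrak t')$, where $\mathfrak t'$ is torsion. Then
\begin{equation}\label{form: BG}
c_1^2(\mathfrak s)+b_2^-(X)\le
4\,\underline d(Y',\mathfrak t')+2b_1(Y')-4\,d(Y).
\end{equation}

We also need that every knot $L$ satisfies
\begin{equation}\label{form: upsilon}
-2V_0(L)\le\Upsilon_L(r)\le 2V_0(-L)\qquad\text{for all } r\in[0,2].
\end{equation}
Indeed, $V_0(L)$ is the least $m$ such that the subcomplex $\{\max(i,j)\le m\}$
of $CFK^\infty(L)$ carries the generator of homology in degree zero.
By~\cite{Liv} the number $-\frac12\Upsilon_L(r)$ is described in the same way by
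the larger subcomplex $\{(1-\frac r2)i+\frac r2j\le m\}$. This gives the first
inequality, and the second follows from $\Upsilon_{-L}=-\Upsilon_L$.

\begin{prop}\label{prop: bounded}
In the setting of Section~\ref{sec: covers} the numbers $V_0(kJ)$ and $V_0(-kJ)$
are bounded independently of $k$. Consequently,
$\Upsilon_{K_0}=\Upsilon_{K_1}$ and $\tau(K_0)=\tau(K_1)$.
\end{prop}

\begin{proof}
Attach a $(-1)$-framed $2$-handle to the manifold $Z$ of
Proposition~\ref{prop: Z} along a meridian of $kJ$. This turns $S^3_0(kJ)$ into
$S^3_1(kJ)$, so the result is a cobordism $X$ from $-S^3_1(kJ)$ to
$\Sigma_h\times S^1$. The meridian has infinite order in $H_1(Z)$. Hence
$H_2(X)=H_2(Z)$, and the intersection form of $X$ is zero.

The first Chern class of any Spin$^c$ structure on $X$ is therefore even on
$H_2(X)$. Twisting by a suitable class in $H^2(X)$ gives a structure
$\mathfrak s$ whose first Chern class vanishes on $H_2(X)$ and so is torsion. It
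restricts to the unique torsion structure $\mathfrak t_0$ on
$\Sigma_h\times S^1$. By~\eqref{form: NiWu} we have $d(-S^3_1(kJ))=2V_0(kJ)$,
and~\eqref{form: BG} becomes
\[
8V_0(kJ)\le4\,\underline d(\Sigma_h\times S^1,\mathfrak t_0)+4h+2 .
\]
The right-hand side does not depend on $k$. The manifold $-Z$ has the properties
listed in Proposition~\ref{prop: Z} for the knot $-kJ$, so the same bound holds
for $V_0(-kJ)$.

By~\eqref{form: upsilon} the functions
$\Upsilon_{kJ}=k(\Upsilon_{K_1}-\Upsilon_{K_0})$ are uniformly bounded, and so
they vanish. Finally, $-\tau$ is the slope of $\Upsilon$ at $0$~\cite{OSS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stable}]
Take $K_0=U$ and $K_1=K$, so that $J=K$. Everything except (1) is contained in
Proposition~\ref{prop: bounded}.

To prove (1) let $Z$ be as in Proposition~\ref{prop: Z}. The homomorphism
$H_1(\Sigma_h\times\{1\})\to H_1(Z)=\Z$ is given by intersection with a multiple
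of a simple closed curve. Hence $\Sigma_h$ bounds a handlebody $H$ whose
meridian curves lie in its kernel. Gluing $H\times S^1$ to $Z$ changes neither
$H_1$ nor $\chi$.

Now attach a $2$-handle that undoes the surgery on $kK$. The resulting manifold
$X$ has $\partial X=S^3$, $H_1(X)=0$ and $\chi(X)=2h+1$, so $b_2(X)=2h$. The
cocore of the handle is a disk bounded by $kK$. It is null-homologous because
its meridian has infinite order in the first homology of its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: invariance}]
Reversing the orientation of a spine reverses its singularity knot, which
affects none of $\alpha$, $\Upsilon$, $\tau$. So we may assume that the two
spines are homologous, and Propositions~\ref{prop: alg} and~\ref{prop: bounded}
apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: iff}]
Suppose $W$ has a smooth spine; we must show that $K$ is slice. Note first that
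$\tau(K)=0$. For $g\ge1$ this is part of Theorem~\ref{thm: stable}. For $e=0$ it
follows from~\eqref{form: upsilon} and Remark~\ref{rmk: V0}, applied to $W$ and
$-W$.

(1) The invariant $\tau$ equals the smooth $4$-genus for quasipositive
knots~\cite{Pla} and for L-space knots~\cite{OS05}. Since $\tau$ is additive,
every summand has $4$-genus zero.

(2) By Theorem~\ref{thm: alg} the signature function of $K$ has no jumps. The
jump functions of distinct nontrivial positive torus knots are linearly
independent~\cite{Lit79}. So each torus knot occurs in $K$ as often as its
mirror image, and $K$ is slice.

(3) The double cover of the homology ball in Theorem~\ref{thm: slice}, branched
along the disk, is a rational homology ball. Its boundary is the double branched
cover of $K$. Lisca~\cite{Lis} proved that a $2$-bridge knot is ribbon whenever
its double branched cover bounds a smooth rational homology ball.
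\end{proof}

\end{document}
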